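\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\tb}{\tilde{b}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\discr}{\operatorname{discr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\title[Szeg\H{o}'s theorem for unbounded recurrence coefficients]
{Szeg\H{o}'s theorem for orthogonal polynomials with unbounded recurrence coefficients}
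\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Jacobi parameters that differ from regular, periodically modulated ones $\ta_n, \tb_n$ by sequences that are
square summable with the weight $1/\ta_n$. We show that the orthogonality measure satisfies the local Szeg\H{o} condition,
both when $0$ is inside a band of the underlying periodic matrix and, outside a possible gap, when it is on a soft edge.
For period one, which includes the Hermite weight and the Freud weights $e^{-x^{2m}}$, we prove the converse: a measure
of this class stays in the class after an arbitrary change on a bounded interval if and only if the new measure satisfies
the Szeg\H{o} condition there. The singular part is unrestricted. We also obtain Szeg\H{o}'s formula for the leading
coefficients and convergence in mean of Tur\'an determinants. For the Hermite weight we allow changes on the whole line.
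\end{abstract}

\maketitle

\section{Introduction}
Let $\scrM$ be the set of finite positive Borel measures on $\RR$ with infinite support and finite moments. For
$\mu \in \scrM$ we write $\mathrm{d}\mu = \mu' \ud x + \mathrm{d}\mu_s$ with $\mu_s$ singular. The orthonormal polynomials
of $\mu$ satisfy
\begin{equation} \label{eq:rec}
	x p_n(x) = a_n p_{n+1}(x) + b_n p_n(x) + a_{n-1} p_{n-1}(x), \qquad n \geq 0,
\end{equation}
where $p_{-1} = 0$, and $a_n > 0$, $b_n \in \RR$ are the \emph{Jacobi parameters} of $\mu$. We set
\[
	K_n(x,y) = \sum_{k=0}^n p_k(x) p_k(y), \qquad
	h_n(\mu) = \min\Big\{ \int P^2 \ud\mu : P \text{ monic of degree } n \Big\}.
\]
Thus $h_n^{-1/2}$ is the leading coefficient of $p_n$, and $a_n^2 = h_{n+1}/h_n$.

For compactly supported measures the relation between $\mu$ and its Jacobi parameters is governed by equivalences of
Szeg\H{o} type, see \cite{SimonBook}. For instance, by the theorem of Killip and Simon \cite{KS}, a measure supported in
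$[-2,2]$ satisfies
\[
	\sum_{n=0}^\infty \big( (a_n-1)^2 + b_n^2 \big) < \infty
	\qquad\text{if and only if}\qquad
	\int_{-2}^2 \sqrt{4-x^2} \log\mu'(x) \ud x > -\infty .
\]
The fact that square summable perturbations preserve the absolutely continuous spectrum goes back to Deift and Killip
\cite{DK}. There are versions for periodic and finite gap backgrounds \cite{Killip, DKS, Yuditskii}, and for parameters of
square summable variation \cite{Denisov, KaSh}.

When the Jacobi parameters are unbounded, two separate theories are available. The first starts from a sufficiently regular
exponential weight and finds the asymptotics of its parameters, see \cite{LMS, LL}. The second starts from the parameters,
assumes that they have bounded variation or satisfy similar conditions on higher differences, and produces a continuous
positive density, see \cite{JN, JM, Simonov, AG, ST0, ST1, ST2}. Random perturbations are studied in \cite{Breuer}. We know
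of no analogue of the Deift--Killip theorem for unbounded parameters, nor of a converse that admits singular measures. The
Szeg\H{o} theorem for canonical systems of Bessonov and Denisov \cite{BD} does not supply one. It concerns the integral
$\int (1+x^2)^{-1} \log\mu' \ud x$, and by Krein's theorem this integral diverges for every determinate $\mu \in \scrM$.
The purpose of this article is to prove both statements, with the Szeg\H{o} condition imposed locally.

We first describe the unperturbed parameters. Following \cite{JN}, we call $(\ta_n)$, $(\tb_n)$ \emph{$N$-periodically
modulated} if $\ta_n \to \infty$ and, for some $N$-periodic sequences $\alpha_n > 0$ and $\beta_n \in \RR$,
\[
	\frac{\ta_{n-1}}{\ta_n} - \frac{\alpha_{n-1}}{\alpha_n} \to 0, \qquad
	\frac{\tb_n}{\ta_n} - \frac{\beta_n}{\alpha_n} \to 0 .
\]
In this case the transfer matrices
\[
	\tilde X_j(z) = \tilde B_{jN+N-1}(z) \cdots \tilde B_{jN}(z), \qquad
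	\tilde B_n(z) = \begin{pmatrix} 0 & 1 \\ -\frac{\ta_{n-1}}{\ta_n} & \frac{z-\tb_n}{\ta_n} \end{pmatrix},
\]
converge locally uniformly to a constant matrix $\mathfrak{X}$. A sequence belongs to $\calD_1$ if it has bounded
variation. For matrix polynomials of bounded degree this is understood coefficientwise. We say that periodically modulated
parameters are \emph{admissible} if $\sum 1/\ta_n = \infty$ and one of the following holds:
\begin{enumerate}[(I)]
	\item $|\tr\mathfrak{X}| < 2$, and the matrices $M_j = \tilde X_j$ form a sequence in $\calD_1$;
	\item $\mathfrak{X} = \pm\Id$, and the matrices $M_j = \ta_{jN+N-1} (\tilde X_j - \mathfrak{X})$ form a sequence in
	$\calD_1$.
\end{enumerate}
With $\discr M = (\tr M)^2 - 4\det M$ we put
\[
	\Lambda = \Big\{ x \in \RR : \lim_{j\to\infty} \discr M_j(x) < 0 \Big\}.
\]
In case (I), $\Lambda = \RR$. Case (II) is the soft edge case studied by \'Swiderski and Trojan \cite{ST2}, in which a gap
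may open. Given admissible parameters, we denote by $\scrS$ the set of all $\mu \in \scrM$ such that
\begin{equation} \label{eq:S}
	\sum_{n=0}^\infty \frac{(a_n-\ta_n)^2 + (b_n-\tb_n)^2}{\ta_n} < \infty .
\end{equation}

\begin{main} \label{thm:A}
	Let $(\ta_n)$, $(\tb_n)$ be admissible. Then every $\mu \in \scrS$ is determinate, and
	\[
		\int_K \log\mu'(x) \ud x > -\infty
	\]
	for every compact set $K \subset \Lambda$. In particular, $\mu' > 0$ almost everywhere on $\Lambda$.
\end{main}

Consider, for example, $\ta_n = (n+1)^\kappa + \frac12(1+(-1)^n)$ and $\tb_n = 0$ with $0 < \kappa < 1$. This is the model
example of \cite{ST2}, and $\Lambda = \RR \setminus [-1,1]$. Theorem~\ref{thm:A} applies to every perturbation of size
$O(n^{-\gamma})$ with $\gamma > (1-\kappa)/2$. A perturbation that is restricted only in size is summable with the weight
$1/\ta_n$, as required in Levinson type arguments, when $\gamma > 1-\kappa$.

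Our main result is the converse. It concerns $N = 1$, where admissibility means that
\begin{equation} \label{eq:N1}
	\begin{gathered}
	\ta_n \to \infty, \qquad \sum_{n=0}^\infty \frac{1}{\ta_n} = \infty, \qquad
	\frac{\ta_{n-1}}{\ta_n} \to 1, \qquad \frac{\tb_n}{\ta_n} \to q \in (-2,2), \\
	\Big(\frac{\ta_{n-1}}{\ta_n}\Big), \ \Big(\frac{\tb_n}{\ta_n}\Big), \ \Big(\frac{1}{\ta_n}\Big) \in \calD_1 .
	\end{gathered}
\end{equation}
In this setting we write
\[
	\omega = \frac{1}{\pi\sqrt{4-q^2}} .
\]

\begin{main} \label{thm:B}
	Assume \eqref{eq:N1}. Let $\mu \in \scrS$, and let $\nu$ be any finite positive measure that coincides with $\mu$
	outside a compact interval $K$. Then
	\[
		\nu \in \scrS \qquad\text{if and only if}\qquad \int_K \log\nu'(x) \ud x > -\infty .
	\]
	Moreover, whether or not this integral converges,
	\begin{equation} \label{eq:lead}
		\lim_{n\to\infty} \ta_n \log\frac{h_n(\nu)}{h_n(\mu)} = \omega \int_K \log\frac{\nu'(x)}{\mu'(x)} \ud x .
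	\end{equation}
\end{main}

Condition \eqref{eq:N1} holds for $\ta_n = c(n+1)^\kappa$ and $\tb_n = q\ta_n$ whenever $0 < \kappa \leq 1$ and $|q| < 2$.
With $q = 0$ the corresponding classes $\scrS$ contain the Hermite weight ($\kappa = 1/2$), the weights $e^{-x^{2m}}$
($\kappa = 1/2m$, see \cite{MNZ}) and the weight $1/\cosh(\pi x/2)$ ($\kappa = 1$). Viewed with period two, these are
examples of the soft edge case. Some information about the tail of $\nu$ is clearly needed in Theorem~\ref{thm:B}, since
the tail determines the growth of the parameters. It plays the role of the assumption on the support in the classical
theorem. However, $\mu$ is an arbitrary element of $\scrS$. So the theorem says that membership in $\scrS$ amounts to a
condition at infinity together with the local Szeg\H{o} condition, and to nothing else.

Applying Theorem~\ref{thm:B} to the measure with parameters $(\ta_n)$, $(\tb_n)$, we obtain a complete local description
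of the class.

\begin{corollary} \label{cor:local}
	Assume \eqref{eq:N1}. A finite positive measure $\nu$ on a compact interval $K$ is the restriction of a measure from
	$\scrS$ if and only if $\int_K \log\nu' \ud x > -\infty$. In particular, every finite singular measure on $K$ occurs
	as the singular part of such a restriction.
\end{corollary}

In \cite{ST2} the density is recovered as a uniform limit of Tur\'an determinants. Corollary~\ref{cor:local} rules out
uniform convergence in $\scrS$, but the formula survives in mean. Let $\scrD_n = p_n^2 - p_{n-1}p_{n+1}$.

\begin{main} \label{thm:C}
	Assume \eqref{eq:N1} and let $\mu \in \scrS$. For every compact set $K \subset \RR$,
	\[
		\lim_{n\to\infty} \bigg( \int_K \Big| a_n \scrD_n \mu' - \frac{\sqrt{4-q^2}}{2\pi} \Big| \ud x
		+ \int_K a_n |\scrD_n| \ud\mu_s \bigg) = 0 .
	\]
	Moreover, for every bounded Borel function $g$ with compact support,
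	\begin{equation} \label{eq:weak}
		\lim_{n\to\infty} \ta_n \int g \, p_n^2 \ud\mu = \omega \int g \ud x .
	\end{equation}
\end{main}

For the Hermite weight we can also change the measure on the whole line.

\begin{main} \label{thm:D}
	Let $\mathrm{d}\mu = e^{-x^2/2} (f \ud x + \mathrm{d}\tau)$, where $\tau$ is a finite positive singular measure, $f \geq 0$
	and $\int_\RR (f-1)_+ \ud x < \infty$. Suppose that $\log f$ is integrable outside some bounded interval. Then
	\[
		\sum_{n=0}^\infty \frac{(a_n - \sqrt{n+1})^2 + b_n^2}{\sqrt{n+1}} < \infty
		\qquad\text{if and only if}\qquad
		\int_\RR \log f(x) \ud x > -\infty .
	\]
\end{main}

Three questions are left open. We do not describe all the tails that occur in $\scrS$. We prove no converse for $N > 1$,
where we expect that a change of the measure moves the parameters along an isospectral torus. Finally, we do not treat the
case when $\mathfrak{X}$ is a non-trivial Jordan block.

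Let us outline the proofs. For Theorem~\ref{thm:A} we diagonalize the transfer matrices, as in \cite{ST2}, but at complex
energies. The term linear in the perturbation is then removed by shifting a contour. This kind of argument comes from
\cite{DK, Killip} and, for slowly varying backgrounds, from \cite{Denisov, KaSh}. The last step in the proof of
Theorem~\ref{thm:C} is modelled on the treatment of Rakhmanov's theorem by M\'at\'e, Nevai and Totik \cite{MNT}.

The proof of Theorem~\ref{thm:B} is different. The sum rules of \cite{KS} compare a Jacobi matrix with a fixed free
matrix, and here no such matrix is available. Instead we join two ordered measures by a segment and differentiate the
$n$th summand of the Killip--Simon functional along it. Up to a summable error, the derivative is the increment in $n$ of a
Tur\'an type determinant. This is an inhomogeneous version of the identity of Dombrowski and Fricke \cite{DF}. Since the
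determinant is a positive quadratic form, its integral along the segment is comparable to the quantity on the left-hand
side of \eqref{eq:lead}. The errors are thereby controlled by the quantity that we want to estimate, and a continuity
argument closes the proof.

Section~\ref{sec:prelim} collects standard facts. Theorems \ref{thm:A} and \ref{thm:C} are proved in Sections
\ref{sec:eig} and \ref{sec:turan}. Section~\ref{sec:sum} contains the sum rule, from which we deduce Theorem~\ref{thm:B}
in Section~\ref{sec:szego} and Theorem~\ref{thm:D} in Section~\ref{sec:hermite}.

\subsection*{Notation}
The letters $c$ and $C$ denote positive constants that may change from line to line. We write $A \asymp B$ if
$cB \leq A \leq CB$. The open upper half-plane is $\CC_+$, and $[Y]_{k,l}$ is an entry of the matrix $Y$.

\section{Preliminaries} \label{sec:prelim}
If $(u_n)$ satisfies the recurrence \eqref{eq:rec} at the index $n$ and the point $z \in \CC$, then
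\begin{equation} \label{eq:green}
	a_n \Im(u_{n+1}\overline{u_n}) - a_{n-1} \Im(u_n\overline{u_{n-1}}) = \Im z \cdot |u_n|^2 .
\end{equation}
In particular, $p_{n+1}(z)/p_n(z) \in \overline{\CC_+} \cup \{\infty\}$ for $\Im z \geq 0$. For $z \in \CC_+$ the functions
\[
	\psi_n(z) = \int \frac{p_n(x)}{x-z} \ud\mu(x)
\]
form a square summable sequence that satisfies \eqref{eq:rec} for $n \geq 1$, and
\begin{equation} \label{eq:wronski}
	a_n (p_n\psi_{n+1} - p_{n+1}\psi_n) = 1, \qquad
	\int \frac{p_m(x)p_n(x)}{x-z} \ud\mu(x) = p_m(z)\psi_n(z) \quad (m \leq n).
\end{equation}
Suppose that $\sum 1/a_n = \infty$. Then $\mu$ is determinate by Carleman's theorem. Moreover, the sequence
$a_n\Im(\psi_{n+1}\overline{\psi_n})$ is non-decreasing by \eqref{eq:green}, and its limit must be zero because
$(\psi_n) \in \ell^2$. Since $\psi_n$ cannot vanish for two consecutive indices, it follows that
$\Im(\psi_{n+1}/\psi_n) < 0$.

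The next lemma is a form of Carmona's formula \cite{Carmona}.

\begin{lemma} \label{lem:BS}
	If $\mu \in \scrM$ is determinate and $v \in \CC_+$, then the measures
	\[
		\frac{\Im v}{\pi a_n |p_{n+1}(x) - v p_n(x)|^2} \ud x
	\]
	converge weakly to $\mu$.
\end{lemma}
\begin{proof}
	For real $s$, the quadrature with nodes at the zeros of $p_{n+1} - sp_n$ and weights $1/K_n(x,x)$ is exact for
	polynomials of degree at most $2n$, see \cite[Chapter 1]{Akhiezer}. Average it against
	$\pi^{-1}\Im v \, |s-v|^{-2} \ud s$ and substitute $s = p_{n+1}(x)/p_n(x)$, for which
	$\mathrm{d}s = K_n(x,x) (a_np_n(x)^2)^{-1} \ud x$. This shows that the measure in the statement has the same moments
	as $\mu$ up to order $2n$. Determinacy finishes the proof.
\end{proof}

For $\mu, \nu \in \scrM$ we write $\mu \leq_R \nu$ if $\sigma = \nu - \mu$ is a positive measure supported in $[-R,R]$. We
then set
\[
	\mu_t = \mu + t\sigma \quad (0 \leq t \leq 1), \qquad \zeta_n(\mu,\nu) = \log\frac{h_n(\nu)}{h_n(\mu)} \geq 0 .
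\]

\begin{lemma} \label{lem:var}
	Let $\mu \leq_R \nu$. The function $t \mapsto \log h_n(\mu_t)$ is smooth, non-decreasing and concave. If $a_n$, $b_n$,
	$p_n$ refer to $\mu_t$, then
	\[
		\frac{\mathrm{d}}{\mathrm{d}t} \log h_n(\mu_t) = \int p_n^2 \ud\sigma, \qquad
		\frac{\mathrm{d}}{\mathrm{d}t} (b_0 + \dots + b_n) = a_n \int p_np_{n+1} \ud\sigma .
	\]
\end{lemma}
\begin{proof}
	The monic orthogonal polynomials $P_n$ depend smoothly on $t$, and $\deg \partial_t P_n < n$. The first formula
	follows by differentiating $h_n = \int P_n^2 \ud\mu_t$. The second follows by differentiating
	$\int P_{n+1}P_n \ud\mu_t = 0$, because the coefficient of $x^n$ in $P_{n+1}$ is $-(b_0+\dots+b_n)$. Finally,
	$h_n(\mu_t)$ is a minimum of non-decreasing affine functions of $t$. Hence it is non-decreasing and concave, and so is
	its logarithm.
\end{proof}

\section{Generalized eigenvectors} \label{sec:eig}
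In this section $(\ta_n)$, $(\tb_n)$ are admissible, $\mu \in \scrS$, and $K = [x_1,x_2] \subset \Lambda$. By \eqref{eq:S}
we have $a_n/\ta_n \to 1$ and $(b_n-\tb_n)/\ta_n \to 0$. In particular, $\sum 1/a_n = \infty$ and $\mu$ is determinate.
Let $X_j$ be the transfer matrices built from $(a_n)$, $(b_n)$. Put
\[
	\gamma_j = \frac{1}{\ta_{jN}}, \qquad
	\delta_j = \gamma_j \sum_{n=jN-1}^{jN+N-1} \big( |a_n-\ta_n| + |b_n-\tb_n| \big).
\]
Since $\ta_{n+1} \asymp \ta_n$, we have $\|X_j - \tilde X_j\| \leq C\delta_j$ on bounded subsets of $\CC$, and
\begin{equation} \label{eq:delta}
	\sum_j \gamma_j = \infty, \qquad \sum_j \frac{\delta_j^2}{\gamma_j} < \infty .
\end{equation}

The matrices $M_j$ and $\tilde X_j$ have the same eigenvectors. These are $(1,v)^t$, where
\[
	v = \frac{[M_j]_{2,2} - [M_j]_{1,1} \pm i\sqrt{-\discr M_j}}{2[M_j]_{1,2}} .
\]
On $K$ the limit $M$ of $(M_j)$ is real and $\discr M < 0$, so $[M]_{1,2} \neq 0$. Therefore there are $j_0$ and a set
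$U = \{z : \operatorname{dist}(z,K) \leq d\}$, $0 < d < 1$, such that for $j \geq j_0$ this formula defines two functions
$v_j^\pm$, holomorphic near $U$, which on $U$ satisfy
\[
	\pm\Im v_j^\pm \geq c, \qquad |v_j^\pm| \leq C, \qquad v_j^-(z) = \overline{v_j^+(\bar z)} .
\]
Since $(M_j) \in \calD_1$, the numbers $\eta_j = \sup_U |v_{j+1}^+ - v_j^+|$ are summable. The corresponding eigenvalues
$\lambda_j^\pm$ of $\tilde X_j$ are holomorphic and bounded, and
\[
	\lambda_j^+\lambda_j^- = \det\tilde X_j = \frac{\ta_{jN-1}}{\ta_{jN+N-1}} \to 1 .
\]

Let $z \in U$ and $y = \Im z \geq 0$. Take the solution of the unperturbed recurrence with $u_{jN-1} = 1$ and
$u_{jN} = v_j^+$, and sum \eqref{eq:green} over $jN \leq n < jN+N$. We get
\[
	\big( \ta_{jN+N-1}|\lambda_j^+|^2 - \ta_{jN-1} \big) \Im v_j^+ \geq y |v_j^+|^2 .
\]
Hence $|\lambda_j^+|^2 \geq (1+cy\gamma_j)\det\tilde X_j$, and so, with a smaller $c$,
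\begin{equation} \label{eq:dom}
	|\lambda_j^-/\lambda_j^+| \leq 1 - cy\gamma_j .
\end{equation}
Define the matrices $V_j$ and $E_j$ by
\begin{equation} \label{eq:E}
	V_j = \begin{pmatrix} 1 & 1 \\ v_j^+ & v_j^- \end{pmatrix}, \qquad
	V_{j+1}^{-1} X_j V_j = \begin{pmatrix} \lambda_j^+ & 0 \\ 0 & \lambda_j^- \end{pmatrix} (\Id + E_j).
\end{equation}
Then $E_j$ is holomorphic near $U$ and $\|E_j\| \leq C\epsilon_j$ on $U$, where $\epsilon_j = \delta_j + \eta_j$. Note that
$\sum\epsilon_j^2 < \infty$. We introduce the coordinates
\[
	\begin{pmatrix} p_{jN-1} \\ p_{jN} \end{pmatrix} = V_j \begin{pmatrix} f_j^+ \\ f_j^- \end{pmatrix}, \qquad
	\begin{pmatrix} \psi_{jN-1} \\ \psi_{jN} \end{pmatrix} = V_j \begin{pmatrix} g_j^+ \\ g_j^- \end{pmatrix},
\]
and the ratios
\begin{equation} \label{eq:rs}
	r_j = \frac{f_j^-}{f_j^+} = -\frac{p_{jN}/p_{jN-1} - v_j^+}{p_{jN}/p_{jN-1} - v_j^-}, \qquad
	s_j = \frac{g_j^+}{g_j^-} = -\frac{\psi_{jN}/\psi_{jN-1} - v_j^-}{\psi_{jN}/\psi_{jN-1} - v_j^+} .
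\end{equation}
By the sign conditions from Section~\ref{sec:prelim}, both denominators have modulus at least $c$. Thus $r_j$ is
holomorphic near $U \cap \overline{\CC_+}$ and $|r_j| \leq C$ on this set, while $|s_j| \leq C$ on $U \cap \CC_+$. We
increase $j_0$ so that $\|E_j\|$ is small compared with the reciprocals of these bounds for all $j \geq j_0$.

\begin{lemma} \label{lem:riccati}
	For all $z \in U \cap \CC_+$,
	\[
		\sum_{j \geq j_0} \epsilon_j |r_j(z)| \leq \frac{C}{\Im z}, \qquad
		\lim_{j\to\infty} r_j(z) = \lim_{j\to\infty} s_j(z) = 0 .
	\]
\end{lemma}
\begin{proof}
	By \eqref{eq:E} and the boundedness of $r_j$ and $s_j$,
	\[
		r_{j+1} = \frac{\lambda_j^-}{\lambda_j^+} \big( r_j + O(\epsilon_j) \big), \qquad
		s_j = \frac{\lambda_j^-}{\lambda_j^+} s_{j+1} + O(\epsilon_j).
	\]
	In view of \eqref{eq:dom}, the first relation gives
	\begin{equation} \label{eq:square}
		|r_{j+1}|^2 \leq (1-cy\gamma_j)|r_j|^2 + C\epsilon_j|r_j| + C\epsilon_j^2 .
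	\end{equation}
	Let $Q_n = \sum_{j=j_0}^n \gamma_j|r_j|^2$. By \eqref{eq:delta} and the Cauchy--Schwarz inequality,
	\[
		\sum_{j=j_0}^n \epsilon_j|r_j| \leq C + C\sqrt{Q_n}.
	\]
	Summing \eqref{eq:square} we obtain $yQ_n \leq C + C\sqrt{Q_n}$. Hence $\sqrt{Q_n} \leq C/y$, which proves the first
	claim. Now \eqref{eq:square} shows that the positive parts of $|r_{j+1}|^2 - |r_j|^2$ are summable, so $|r_j|$
	converges. The limit is zero, because $(Q_n)$ is bounded and $\sum\gamma_j = \infty$.

	The second relation gives \eqref{eq:square} with $s_j$ in place of $r_{j+1}$ and $s_{j+1}$ in place of $r_j$. The
	same summation yields $\sum\gamma_j|s_{j+1}|^2 < \infty$ and $\sum\epsilon_j|s_{j+1}| < \infty$. So $|s_j|$ converges,
	again to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
	On $K$ we have $f_j^- = \overline{f_j^+}$, $\lambda_j^- = \overline{\lambda_j^+}$ and
	$[E_j]_{2,2} = \overline{[E_j]_{1,1}}$. Set
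	\[
		F_j = a_{jN-1} \Im v_j^+ \cdot |f_j^+|^2 \asymp a_{jN-1} \big( p_{jN-1}^2 + p_{jN}^2 \big).
	\]
	Taking determinants in \eqref{eq:E}, and using $\det X_j = a_{jN-1}/a_{jN+N-1}$, we get
	\[
		|\lambda_j^+|^2 \det(\Id+E_j) = \frac{a_{jN-1}\Im v_j^+}{a_{jN+N-1}\Im v_{j+1}^+} .
	\]
	Since $f_{j+1}^+ = \lambda_j^+ (1 + [E_j]_{1,1} + [E_j]_{1,2}r_j) f_j^+$, it follows that
	\[
		\log\frac{F_{j+1}}{F_j} = \log\frac{|1 + [E_j]_{1,1} + [E_j]_{1,2}r_j|^2}{\det(\Id+E_j)}
		= 2\Re\big( [E_j]_{1,2}r_j \big) + O(\epsilon_j^2).
	\]
	Therefore $\log F_n = 2\Re\Phi_n + O(1)$ uniformly on $K$, where $\Phi_n = \sum_{j=j_0}^{n-1} [E_j]_{1,2}r_j$.

	Let $\phi(z)$ be the multiple of $(z-x_1)(x_2-z)$ for which $\int_K\phi \ud x = 1$. Let $\Gamma$ consist of the two
	equal sides of the isosceles triangle in $U \cap \overline{\CC_+}$ with base $K$ and height $d$. On $\Gamma$ we have
	$|\phi(z)| \leq C\Im z$, and $|\Phi_n(z)| \leq C/\Im z$ by Lemma~\ref{lem:riccati}. By Cauchy's theorem,
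	$\int_K\phi\Phi_n \ud x = \int_\Gamma\phi\Phi_n \ud z$ is bounded. Hence the functions
	$w_n = 1/(\pi a_{nN-1}(p_{nN-1}^2+p_{nN}^2))$ satisfy $\int_K\phi\log w_n \ud x \geq -C$.

	By Lemma~\ref{lem:BS}, $w_n \ud x$ converges weakly to $\mu$. For a continuous $g > 0$, Jensen's inequality gives
	$\int_K\phi\log(gw_n) \ud x \leq \log\int_K\phi g w_n \ud x$. In the limit,
	\[
		-\int_K \phi\log g \ud x \geq -C - \log\int_K \phi g \ud\mu .
	\]
	By dominated convergence this extends to Borel functions $g$ that are bounded and bounded away from zero. Take $g = 1$
	on a Lebesgue null set carrying $\mu_s$, and $g = (\min(\mu',1)+\varepsilon)^{-1}$ elsewhere. Then
	$\int_K\phi g \ud\mu$ is bounded independently of $\varepsilon$. Letting $\varepsilon \to 0$ we obtain
	$\int_K\phi\log\min(\mu',1) \ud x > -\infty$. This proves the theorem, because $\Lambda$ is open and the interval
	$K \subset \Lambda$ is arbitrary.
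\end{proof}

\section{Tur\'an determinants} \label{sec:turan}
From now on we assume \eqref{eq:N1}. Let $\theta \in (0,\pi)$ satisfy $2\cos\theta = -q$, so that
$\omega = 1/(2\pi\sin\theta)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
	Here $v_j^\pm \to e^{\pm i\theta}$. By Lemma~\ref{lem:riccati} and \eqref{eq:rs}, on a non-empty open subset of $\CC_+$
	we have $p_{n+1}/p_n \to e^{i\theta}$ and $\psi_{n+1}/\psi_n \to e^{-i\theta}$. By \eqref{eq:wronski},
	\[
		a_np_n\psi_n = \Big( \frac{\psi_{n+1}}{\psi_n} - \frac{p_{n+1}}{p_n} \Big)^{-1} \to \frac{i}{2\sin\theta},
		\qquad a_np_n\psi_{n+1} \to \frac{ie^{-i\theta}}{2\sin\theta} .
	\]
	Set
	\[
		\Theta_n(x) = \frac{\pi a_n}{\sin\theta} \big| p_{n+1}(x) - e^{i\theta}p_n(x) \big|^2
		= \frac{\pi a_n}{\sin\theta} \big( p_n^2 + qp_np_{n+1} + p_{n+1}^2 \big).
	\]
	By \eqref{eq:wronski}, the Cauchy transforms of the positive measures $a_np_n^2 \ud\mu$ and $\Theta_n \ud\mu$ converge
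	on this open set to constants with imaginary parts $\pi\omega$ and $\pi$, respectively. By normality they converge
	locally uniformly on $\CC_+$. Consequently,
	\begin{equation} \label{eq:vague}
		a_np_n^2 \ud\mu \to \omega \ud x, \qquad \Theta_n \ud\mu \to \mathrm{d}x \qquad \text{vaguely}.
	\end{equation}
	On the other hand, $\Theta_n^{-1} \ud x \to \mathrm{d}\mu$ weakly by Lemma~\ref{lem:BS}.

	Let $\phi \geq 0$ be continuous and compactly supported with $\int\phi \ud x = 1$, and put
	$A = \liminf_n \int\phi\sqrt{\Theta_n\mu'} \ud x$. For a bounded continuous $g \geq 0$, H\"older's inequality gives
	\[
		\Big( \int\phi\,(g\mu')^{1/4} \ud x \Big)^4 \leq \Big( \int\phi\sqrt{\Theta_n\mu'} \ud x \Big)^2
		\int\phi g\Theta_n^{-1} \ud x .
	\]
	Hence the left-hand side is at most $A^2\int\phi g \ud\mu$, and this bound extends to bounded Borel $g \geq 0$. Take
	$g = 0$ on a Lebesgue null set carrying $\mu_s$, and $g = (\mu'+\varepsilon)^{-1}$ elsewhere. Since $\mu' > 0$ almost
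	everywhere by Theorem~\ref{thm:A}, letting $\varepsilon \to 0$ gives $A \geq 1$. Together with \eqref{eq:vague} this
	implies
	\[
		\int\phi \big( \sqrt{\Theta_n\mu'} - 1 \big)^2 \ud x + \int\phi\Theta_n \ud\mu_s
		= \int\phi\Theta_n \ud\mu - 2\int\phi\sqrt{\Theta_n\mu'} \ud x + 1 \to 0 .
	\]
	By the Cauchy--Schwarz inequality, $\Theta_n \ud\mu \to \mathrm{d}x$ in total variation on every compact set.

	The recurrence relation gives
	\[
		\scrD_n = p_n^2 - \frac{x-b_n}{a_{n-1}} p_np_{n+1} + \frac{a_n}{a_{n-1}} p_{n+1}^2 .
	\]
	Thus $a_n\scrD_n = \pi^{-1}\sin\theta \, (1+o(1)) \Theta_n$ locally uniformly, and the first assertion follows. To
	prove \eqref{eq:weak}, approximate $g$ in $L^1(\mathrm{d}x)$ by a continuous compactly supported function $g_1$. Since
	$a_np_n^2 \leq C\Theta_n$,
	\[
		\limsup_{n\to\infty} a_n \int|g-g_1| \, p_n^2 \ud\mu \leq C\int|g-g_1| \ud x .
	\]
	It remains to apply \eqref{eq:vague} to $g_1$.
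\end{proof}

\section{A sum rule} \label{sec:sum}
For $\mu \in \scrM$ we set
\[
	e_n(\mu) = \frac12 (b_n-\tb_n)^2 + a_n^2 - \ta_n^2 - \ta_n^2\log\frac{a_n^2}{\ta_n^2}, \qquad
	\calF(\mu) = \sum_{n=0}^\infty \frac{e_n(\mu)}{\ta_n} .
\]
We have $e_n \geq \frac12(b_n-\tb_n)^2 + (a_n-\ta_n)^2$, and the two sides are comparable when $a_n \geq \ta_n/2$. Hence
$\mu \in \scrS$ if and only if $\calF(\mu) < \infty$.

With the conventions $a_{-1} = \ta_{-1} = 0$ and $\chi_{-1} = 0$, let
\[
	d_n = 1 - \frac{\ta_{n-1}}{\ta_n}, \qquad q_n = \frac{\tb_n}{\ta_n}, \qquad \chi_n = a_np_np_{n+1},
\]
and define the polynomials
\begin{align*}
	\xi_n &= (b_n-\tb_n)(\chi_n-\chi_{n-1}) + (a_n^2-\ta_n^2)(p_{n+1}^2-p_n^2), \\
	S_n &= \Big( \frac{a_n^2}{\ta_n} - d_n\ta_n \Big) p_n^2 + \ta_np_{n+1}^2 - \frac{x-\tb_n}{\ta_n}\chi_n .
\end{align*}
For the unperturbed parameters $S_n = \ta_{n-1}\scrD_n$. If $\mu \leq_R \nu$ and $\xi_n$ refers to $\mu_t$, then
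Lemma~\ref{lem:var} and the relation $a_n^2 = h_{n+1}/h_n$ give
\begin{equation} \label{eq:de}
	\frac{\mathrm{d}}{\mathrm{d}t} e_n(\mu_t) = \int\xi_n \ud\sigma .
\end{equation}

\begin{lemma} \label{lem:identity}
	For every measure in $\scrM$ we have $S_0 = -\xi_0/\ta_0$ and
	\[
		S_n - S_{n-1} = -\frac{\xi_n}{\ta_n} + W_n, \qquad n \geq 1,
	\]
	where
	\begin{equation} \label{eq:W}
		W_n = \Big( (d_{n-1}-d_n)\ta_{n-1} + \frac{d_n}{\ta_{n-1}}(\ta_{n-1}^2 - a_{n-1}^2) \Big) p_{n-1}^2
		+ \Big( \frac{d_nx}{\ta_{n-1}} + q_n - q_{n-1} \Big) \chi_{n-1} .
	\end{equation}
\end{lemma}
\begin{proof}
	Multiplying $(x-b_n)p_n = a_np_{n+1} + a_{n-1}p_{n-1}$ by $a_np_{n+1} - a_{n-1}p_{n-1}$ we get
	\[
		(x-b_n)(\chi_n-\chi_{n-1}) = a_n^2p_{n+1}^2 - a_{n-1}^2p_{n-1}^2 .
	\]
	Therefore the polynomials $T_n = a_n^2p_n^2 + \ta_n^2p_{n+1}^2 - (x-\tb_n)\chi_n$, with $T_{-1} = 0$, satisfy
	\[
		T_n = T_{n-1} - \xi_n + (\ta_n^2-\ta_{n-1}^2)p_n^2 + (\tb_n-\tb_{n-1})\chi_{n-1} .
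	\]
	Note that $S_n = T_n/\ta_n - d_n\ta_np_n^2$, so for $n = 0$ this is the first claim. For $n \geq 1$ we divide by $\ta_n$
	and use $1/\ta_n = (1-d_n)/\ta_{n-1}$. Inserting the definition of $T_{n-1}$ into the term $d_nT_{n-1}/\ta_{n-1}$, we
	arrive at
	\[
		\frac{T_n}{\ta_n} - \frac{T_{n-1}}{\ta_{n-1}} = -\frac{\xi_n}{\ta_n}
		+ d_n \Big( \ta_np_n^2 - \frac{a_{n-1}^2}{\ta_{n-1}}p_{n-1}^2 \Big)
		+ \Big( \frac{d_nx}{\ta_{n-1}} + q_n - q_{n-1} \Big) \chi_{n-1} .
	\]
	Subtracting $d_n\ta_np_n^2 - d_{n-1}\ta_{n-1}p_{n-1}^2$ from both sides completes the proof.
\end{proof}

For $\mu \leq_R \nu$ we define
\[
	Z_n(\mu,\nu) = \ta_n \big( \zeta_n(\mu,\nu) + \zeta_{n+1}(\mu,\nu) \big), \qquad
	D_n(\mu,\nu) = \int_0^1 \int S_n \ud\sigma \ud t,
\]
where $S_n$ refers to $\mu_t$. By Lemma~\ref{lem:var},
\begin{equation} \label{eq:Z}
	Z_n(\mu,\nu) = \ta_n \int_0^1 \int (p_n^2+p_{n+1}^2) \ud\sigma \ud t .
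\end{equation}
In particular, $Z_n(\mu_s,\mu_t)$ is continuous in $0 \leq s \leq t \leq 1$, non-increasing in $s$ and non-decreasing in
$t$. Let $c_0 = (2-|q|)/4$.

\begin{proposition} \label{prop:sum}
	Let $\mu_* \in \scrS$ and $R, L > 0$. There are $n_0$ and a summable sequence $(\varepsilon_k)$ of non-negative numbers
	with the following property. Suppose that $\mu \leq_R \nu$, that $\mu_*$ is one of the measures $\mu$, $\nu$, and that
	$Z_k = Z_k(\mu,\nu) \leq L$ for $m \leq k \leq n$, where $n_0 \leq m < n$. Then
	\begin{equation} \label{eq:DZ}
		c_0Z_k \leq D_k \leq 2Z_k, \qquad m \leq k \leq n,
	\end{equation}
	and
	\begin{equation} \label{eq:sumrule}
		\bigg| D_n - D_m - \sum_{k=m+1}^n \frac{e_k(\mu) - e_k(\nu)}{\ta_k} \bigg| \leq \sum_{k>m} \varepsilon_k .
	\end{equation}
\end{proposition}
\begin{proof}
	All constants below depend only on $\mu_*$, $R$, $L$ and the unperturbed parameters. Let $a_k^*$ and $a_k(t)$ be the
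	parameters of $\mu_*$ and $\mu_t$. Since $h_k(\mu_t)$ and $h_{k+1}(\mu_t)$ are monotone in $t$,
	\begin{equation} \label{eq:at}
		\Big| \log\frac{a_k(t)}{a_k^*} \Big| \leq \frac{\zeta_k+\zeta_{k+1}}{2} \leq \frac{L}{2\ta_k},
		\qquad 0 \leq t \leq 1 .
	\end{equation}
	Hence $|a_k(t)-\ta_k| \leq C(1+|a_k^*-\ta_k|)$, and the right-hand side is $o(\ta_k)$. It follows that $S_k/\ta_k$ is a
	quadratic form in $(p_k,p_{k+1})$ which is arbitrarily close to $p_k^2 + qp_kp_{k+1} + p_{k+1}^2$ when $n_0$ is large,
	uniformly in $t$ and $|x| \leq R$. The eigenvalues of the latter form are $1 \pm q/2$. So \eqref{eq:DZ} follows from
	\eqref{eq:Z}.

	Next, for $m < k \leq n$ and $|x| \leq R$, formula \eqref{eq:W} yields
	$|W_k| \leq \varepsilon_k' \ta_{k-1}(p_{k-1}^2+p_k^2)$, where
	\[
		\varepsilon_k' = C \Big( |d_k-d_{k-1}| + |q_k-q_{k-1}|
		+ \frac{|d_k|}{\ta_{k-1}} \big( 1 + |a_{k-1}^*-\ta_{k-1}| \big) \Big).
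	\]
	This sequence is summable. Indeed, $|d_k|/\ta_{k-1} = |1/\ta_{k-1} - 1/\ta_k|$, so we can use \eqref{eq:N1} together
	with
	\[
		\frac{|d_k|}{\ta_{k-1}} |a_{k-1}^*-\ta_{k-1}| \leq \frac{d_k^2}{\ta_{k-1}}
		+ \frac{(a_{k-1}^*-\ta_{k-1})^2}{\ta_{k-1}} .
	\]
	We now integrate the identity of Lemma~\ref{lem:identity} against $\mathrm{d}\sigma \ud t$. By \eqref{eq:de} and
	\eqref{eq:Z},
	\[
		\Big| D_k - D_{k-1} - \frac{e_k(\mu)-e_k(\nu)}{\ta_k} \Big| \leq \varepsilon_k' Z_{k-1} \leq L\varepsilon_k' .
	\]
	Summation gives \eqref{eq:sumrule} with $\varepsilon_k = L\varepsilon_k'$.
\end{proof}

\begin{corollary} \label{cor:bounded}
	Let $\mu \leq_R \nu$ and $\sup_n Z_n(\mu,\nu) < \infty$. If one of the measures $\mu$, $\nu$ belongs to $\scrS$, then
	so does the other.
\end{corollary}
\begin{proof}
	By \eqref{eq:DZ} and \eqref{eq:sumrule}, the partial sums of $\calF(\mu)$ and $\calF(\nu)$ differ by a bounded amount.
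\end{proof}

\section{Szeg\H{o}'s theorem} \label{sec:szego}
We first show that adding mass on a bounded set preserves the class.

\begin{proposition} \label{prop:up}
	If $\mu \in \scrS$ and $\mu \leq_R \nu$, then $\sup_n Z_n(\mu,\nu) < \infty$ and $\nu \in \scrS$.
\end{proposition}
\begin{proof}
	Apply Proposition~\ref{prop:sum} with $\mu_* = \mu$ and $L = 1$. Choose $m \geq n_0$, and then $t \in (0,1]$, such that
	\[
		\sum_{k>m} \Big( \varepsilon_k + \frac{e_k(\mu)}{\ta_k} \Big) < \frac{c_0}{2}, \qquad
		Z_m(\mu,\mu_t) < \frac{c_0}{4} .
	\]
	We claim that $Z_n(\mu,\mu_t) \leq 1$ for all $n \geq m$. If not, let $n > m$ be the first index for which this fails,
	and choose $s \in (0,t)$ with $Z_n(\mu,\mu_s) = 1$. By monotonicity, $Z_k(\mu,\mu_s) \leq 1$ for $m \leq k \leq n$.
	Since $e_k(\mu_s) \geq 0$, Proposition~\ref{prop:sum} applied to the pair $(\mu,\mu_s)$ gives
	\[
		c_0 \leq D_n \leq D_m + \sum_{k>m} \Big( \varepsilon_k + \frac{e_k(\mu)}{\ta_k} \Big) < c_0 .
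	\]
	This contradiction proves the claim. By the concavity in Lemma~\ref{lem:var},
	$Z_n(\mu,\nu) \leq Z_n(\mu,\mu_t)/t \leq 1/t$ for $n \geq m$. Now Corollary~\ref{cor:bounded} shows that $\nu \in \scrS$.
\end{proof}

We turn to removing mass. If $\nu \in \scrS$ and $\mu \leq_R \nu$, then $\nu' > 0$ almost everywhere by
Theorem~\ref{thm:A}, and we can define
\[
	I(\mu,\nu) = \int_{-R}^R \log\frac{\nu'(x)}{\mu'(x)} \ud x \in [0,\infty].
\]

\begin{lemma} \label{lem:partial}
	Let $\nu \in \scrS$, $\mu \leq_R \nu$ and $0 < t \leq 1$. Then $\mu_t \in \scrS$ and
	\[
		\lim_{n\to\infty} \ta_n\zeta_n(\mu_t,\nu) = \omega I(\mu_t,\nu).
	\]
\end{lemma}
\begin{proof}
	The function $G = \mathrm{d}\nu/\mathrm{d}\mu_t$ is bounded by $1/t$ and equals $1$ outside $[-R,R]$. Let $P$ and $Q$ be
	the monic orthogonal polynomials of degree $n$ for $\nu$ and $\mu_t$. By the Cauchy--Schwarz inequality,
	\[
		h_n(\nu)^2 = \Big( \int PQG \ud\mu_t \Big)^2 \leq h_n(\mu_t) \int P^2G \ud\nu .
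	\]
	Hence $\zeta_n(\mu_t,\nu) \leq t^{-1}\int_{[-R,R]} p_n^2 \ud\nu$, where $p_n$ refers to $\nu$. By \eqref{eq:weak} the
	right-hand side is $O(1/\ta_n)$. So Corollary~\ref{cor:bounded} gives $\mu_t \in \scrS$.

	For $s \in [t,1]$ the function $\mathrm{d}\sigma/\mathrm{d}\mu_s$ is bounded and compactly supported, and
	$\mu_s \in \scrS$. (Here $\mu_s = \mu + s\sigma$.) Therefore Lemma~\ref{lem:var} and \eqref{eq:weak} give
	\[
		\lim_{n\to\infty} \ta_n \frac{\mathrm{d}}{\mathrm{d}s} \log h_n(\mu+s\sigma)
		= \omega \int_{-R}^R \frac{\sigma'}{\mu'+s\sigma'} \ud x .
	\]
	By concavity, these derivatives are bounded by their values at $s = t$. We may thus integrate over $s \in [t,1]$, and
	the lemma follows.
\end{proof}

\begin{lemma} \label{lem:down}
	Let $\nu \in \scrS$, $\mu \leq_R \nu$ and $I = I(\mu,\nu) < \infty$. Then
	$\limsup_n Z_n(\mu,\nu) \leq 4\omega I/c_0$.
\end{lemma}
\begin{proof}
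	Fix $L > 4\omega I/c_0$ and apply Proposition~\ref{prop:sum} with $\mu_* = \nu$. Choose $n_1 \geq n_0$ such that
	\[
		\sum_{k>n_1} \Big( \varepsilon_k + \frac{e_k(\nu)}{\ta_k} \Big) < c_0L - 4\omega I .
	\]
	Let $t \in (0,1)$. We claim that $Z_m(\mu_t,\nu) \leq L$ for all $m \geq n_1$. By Lemma~\ref{lem:partial},
	\[
		\lim_{n\to\infty} Z_n(\mu_t,\nu) = 2\omega I(\mu_t,\nu) \leq 2\omega I < L .
	\]
	So if the claim is false, there is a largest $m \geq n_1$ with $Z_m(\mu_t,\nu) > L$. Choose $t' \in (t,1)$ with
	$Z_m(\mu_{t'},\nu) = L$. By monotonicity, $Z_k(\mu_{t'},\nu) \leq L$ for all $k \geq m$. Since $e_k(\mu_{t'}) \geq 0$,
	Proposition~\ref{prop:sum} applied to the pair $(\mu_{t'},\nu)$ gives, for every $n > m$,
	\[
		c_0L \leq D_m \leq 2Z_n(\mu_{t'},\nu) + \sum_{k>m} \Big( \varepsilon_k + \frac{e_k(\nu)}{\ta_k} \Big).
	\]
	As $n \to \infty$, the right-hand side tends to a limit smaller than $c_0L$. This contradiction proves the claim.

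	The index $n_1$ does not depend on $t$. Letting $t \to 0$ we obtain $Z_m(\mu,\nu) \leq L$ for all $m \geq n_1$.
\end{proof}

\begin{proposition} \label{prop:down}
	Let $\nu \in \scrS$ and $\mu \leq_R \nu$. Then
	\[
		\lim_{n\to\infty} \ta_n\zeta_n(\mu,\nu) = \omega I(\mu,\nu),
	\]
	and $\mu \in \scrS$ if and only if $I(\mu,\nu) < \infty$.
\end{proposition}
\begin{proof}
	We have $\zeta_n(\mu,\nu) = \zeta_n(\mu,\mu_t) + \zeta_n(\mu_t,\nu)$, and $I(\mu_t,\nu)$ increases to $I(\mu,\nu)$ as
	$t \to 0$. Hence Lemma~\ref{lem:partial} gives
	\[
		\liminf_{n\to\infty} \ta_n\zeta_n(\mu,\nu) \geq \omega I(\mu,\nu).
	\]
	If $I(\mu,\nu) = \infty$, this proves the formula, and $\mu \notin \scrS$ by Proposition~\ref{prop:up}.

	If $I(\mu,\nu) < \infty$, then $\mu \in \scrS$ by Lemma~\ref{lem:down} and Corollary~\ref{cor:bounded}. Applying
	Lemma~\ref{lem:down} to the pair $(\mu,\mu_t)$, we also get
	\[
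		\limsup_{n\to\infty} \ta_n\zeta_n(\mu,\nu) \leq \frac{4\omega}{c_0} I(\mu,\mu_t) + \omega I(\mu_t,\nu).
	\]
	The right-hand side tends to $\omega I(\mu,\nu)$ as $t \to 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
	By Theorem~\ref{thm:A} the support of $\mu$ is $\RR$, so $\nu \in \scrM$. Let $K \subset [-R,R]$ and
	$\rho = \mu + \nu|_K$. Then $\mu \leq_R \rho$ and $\nu \leq_R \rho$. By Proposition~\ref{prop:up} we have
	$\rho \in \scrS$, and by Theorem~\ref{thm:A} the functions $\log\mu'$ and $\log\rho'$ are locally integrable. Hence
	$I(\mu,\rho) < \infty$, while $I(\nu,\rho) < \infty$ if and only if $\int_K\log\nu' \ud x > -\infty$. Both assertions
	now follow from Proposition~\ref{prop:down}, because
	$\log(h_n(\nu)/h_n(\mu)) = \zeta_n(\mu,\rho) - \zeta_n(\nu,\rho)$.
\end{proof}

\section{The Hermite weight} \label{sec:hermite}
In this section $\ta_n = \sqrt{n+1}$, $\tb_n = 0$ and $\mathrm{d}\tilde\mu = e^{-x^2/2} \ud x$, so that
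$\calF(\tilde\mu) = 0$. We need a version of the sum rule in which the dependence on $R$ is explicit. For $\mu \leq_R \nu$
put
\[
	\ell_R(\mu,\nu) = I(\mu,\nu) + \sum_{k=0}^\infty \Big( \frac{1}{(k+1)^{3/4}} + \frac{R}{k+1} \Big) \zeta_k(\mu,\nu).
\]

\begin{lemma} \label{lem:lip}
	There is an absolute constant $C$ such that for all $\mu, \nu \in \scrS$ with $\mu \leq_R \nu$,
	\[
		\bigg| \log\frac{1+\calF(\nu)}{1+\calF(\mu)} \bigg| \leq C\ell_R(\mu,\nu).
	\]
\end{lemma}
\begin{proof}
	By Propositions \ref{prop:up} and \ref{prop:down}, all $\mu_t$ belong to $\scrS$, $I(\mu,\nu) < \infty$ and
	$\zeta_k(\mu,\nu) = O(k^{-1/2})$. Thus $\ell(t) = \ell_R(\mu,\mu_t)$ is finite, continuous and non-decreasing. Let
	\[
		\Psi(t) = \sup_{k \geq 0} \frac{(a_k(t)-\ta_k)^2}{\ta_k} \leq \calF(\mu_t).
	\]
	By \eqref{eq:at}, $\Psi$ is bounded on $[0,1]$. For $k \geq 1$ we have
	\[
		|a_{k-1}(t)^2 - k| \leq C(1+\Psi(t))k^{3/4}, \qquad a_{k-1}(t) \leq C(1+\Psi(t))k^{1/2},
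	\]
	as well as $|d_k| \leq C/k$ and $|d_k-d_{k-1}| \leq C/k^2$. Therefore \eqref{eq:W} gives
	\[
		|W_k| \leq C(1+\Psi(t)) \Big( \frac{1}{k^{3/4}} + \frac{|x|}{k} \Big) (p_{k-1}^2+p_k^2).
	\]
	Sum the identities of Lemma~\ref{lem:identity} over $0 \leq k \leq n$, and integrate along the segment from $\mu_t$ to
	$\mu_{t'}$, where $t < t'$. By \eqref{eq:DZ} and Proposition~\ref{prop:down},
	$\limsup_n |D_n(\mu_t,\mu_{t'})| \leq 4\omega I(\mu_t,\mu_{t'})$. Letting $n \to \infty$ we obtain
	\[
		|\calF(\mu_{t'}) - \calF(\mu_t)| \leq C \Big( 1 + \sup_{[t,t']}\Psi \Big) \big( \ell(t') - \ell(t) \big).
	\]
	In particular, $t \mapsto \calF(\mu_t)$ is continuous. The lemma follows by using $\Psi(t) \leq \calF(\mu_t)$ and
	summing over finer and finer partitions of $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
	If the series converges, then $\log f$ is locally integrable by Theorem~\ref{thm:A}, and hence integrable. Conversely,
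	suppose that $\int\log f \ud x > -\infty$. Then
	\[
		\mathrm{d}\mathfrak{m} = \big( |\log f| + |f-1| \big) \ud x + \mathrm{d}\tau
	\]
	is a finite measure. Let $I_0 = (-1,1)$ and $I_j = \{2^{j-1} \leq |x| < 2^j\}$ for $j \geq 1$, and put
	$\Omega_j = \bigcup_{i \geq j} I_i$.

	Fix $J \geq 0$. We pass from $\tilde\mu$ to a truncation of $\mu$ by changing one set $I_j$ at a time, starting with the
	outermost one. For $0 \leq j \leq J+1$ let $\mu^j$ be equal to $\mu$ on $\bigcup_{j \leq i \leq J} I_i$ and to
	$\tilde\mu$ elsewhere, so that $\mu^{J+1} = \tilde\mu$. For $0 \leq j \leq J$ let $\nu^j$ be equal to
	$\min(f,1)\tilde\mu$ on $I_j$ and to $\mu^j$ elsewhere. All these measures belong to $\scrS$ by Theorem~\ref{thm:B}.
	Moreover, $\nu^j \leq_R \mu^j$ and $\nu^j \leq_R \mu^{j+1}$ with $R = 2^j$.

	Let $\rho$ be one of the measures $\nu^j$, $\mu^j$, $\mu^{j+1}$, and let $\tilde p_k$, $\tilde K_n$ refer to $\tilde\mu$.
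	The Gram matrix $Y = (\int\tilde p_k\tilde p_l \ud\rho)_{0 \leq k,l < n}$ has determinant
	$\prod_{k<n} h_k(\rho)/h_k(\tilde\mu)$. We have
	\[
		\int \tilde K_{n-1}(x,x) \log\frac{\rho'}{\tilde\mu'} \ud\tilde\mu \leq \log\det Y \leq
		\int \tilde K_{n-1}(x,x) \ud(\rho-\tilde\mu).
	\]
	The upper bound is the inequality $\log\det Y \leq \tr(Y-\Id)$. For the lower bound, discard the singular part of
	$\rho$, write the determinant as an $n$-fold integral by Heine's formula, and apply Jensen's inequality. Next, Mehler's
	formula
	\[
		e^{-x^2/2} \sum_{k=0}^\infty r^k\tilde p_k(x)^2
		= \frac{1}{\sqrt{2\pi(1-r^2)}} \exp\Big( -\frac{1-r}{2(1+r)}x^2 \Big)
	\]
	with $r = 1 - 1/(2n)$ shows that $\tilde K_{n-1}(x,x)e^{-x^2/2} \leq C\sqrt{n}\,e^{-cx^2/n}$. Since $\rho = \tilde\mu$
	outside $\Omega_j$, both pairs $(\nu^j,\mu^j)$ and $(\nu^j,\mu^{j+1})$ satisfy
	\[
		\sum_{k<n} \zeta_k \leq C\sqrt{n} \int_{\Omega_j} e^{-cx^2/n} \ud\mathfrak{m}(x), \qquad n \geq 1 .
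	\]
	The numbers $\zeta_k$ are non-negative, so we may group them dyadically. For both pairs we get
	\begin{align*}
		\ell_{2^j} &\leq \mathfrak{m}(I_j) + C \int_{\Omega_j} \sum_{i=0}^\infty \big( 2^{-i/4} + 2^j2^{-i/2} \big)
		e^{-cx^2/2^i} \ud\mathfrak{m}(x) \\
		&\leq \mathfrak{m}(I_j) + C \int_{\Omega_j} \Big( \frac{1}{(1+|x|)^{1/2}} + \frac{2^j}{1+|x|} \Big) \ud\mathfrak{m}(x).
	\end{align*}
	On $\Omega_j$ we have $2^j \leq 2(1+|x|)$. Hence the sum of these bounds over $j$ is at most $C\mathfrak{m}(\RR)$. By
	Lemma~\ref{lem:lip},
	\[
		1 + \calF(\mu^0) \leq e^{C\mathfrak{m}(\RR)},
	\]
	where $C$ does not depend on $J$. As $J \to \infty$, the moments of $\mu^0$ converge to those of $\mu$, and so do the
	Jacobi parameters. Fatou's lemma now gives $\calF(\mu) < \infty$.
\end{proof}

\end{document}
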